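\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}_{Q}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Non-attainability of the shear bounds]{Non-attainability of the Hashin--Shtrikman shear bounds by separated inclusions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three-dimensional periodic composites of two isotropic elastic materials, one of which forms finitely many inclusions per cell. We show that the Hashin--Shtrikman shear bounds are never attained when the inclusions have bounded aspect ratio and are far apart compared with their sizes. The separation required does not depend on the number, the relative sizes or the arrangement of the inclusions. Closely packed inclusions are not covered.
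\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the effective shear modulus of a periodic mixture of two isotropic elastic solids in $\R^{3}$. The stress in each of them is given by Hooke's law
\[
C^{i}e=\lambda_{i}(\tr e)I+2\mu_{i}e,\qquad i=0,1,
\]
where $e$ is the strain, $\mu_{i}>0$ is the shear modulus and $k_{i}=\lambda_{i}+\frac23\mu_{i}>0$ is the bulk modulus. We assume that $(k_{1}-k_{0})(\mu_{1}-\mu_{0})>0$, so that $C^{1}-C^{0}$ is definite. The material $C^{1}$ fills an open set $\Omega=\bigcup_{\alpha}\Omega_{\alpha}$, the union of the inclusions, and the matrix $C^{0}$ fills the rest. The set $\Omega$ is periodic with respect to a lattice $\Lat$, and it has characteristic function $\chi$ and volume fraction $f\in(0,1)$.

For a mean strain $\bar e$, the polarization $\tau=\chi(C^{1}-C^{0})e$ satisfies $e=\bar e-\Gamma\tau$. Here $\Gamma$ is the Fourier multiplier which vanishes at $\xi=0$ and is otherwise given by
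\[
\Gamma(\xi)\eta=\frac{1}{\mu_{0}}\sym(\eta\omega\otimes\omega)-\frac{\lambda_{0}+\mu_{0}}{\mu_{0}(\lambda_{0}+2\mu_{0})}(\omega\cdot\eta\omega)\,\omega\otimes\omega,\qquad\omega=\frac{\xi}{\abs{\xi}}.
\]
Thus $\A\tau=\bar e$ in $\Omega$, where $\A=(C^{1}-C^{0})^{-1}+\chi\Gamma\chi$ acts on periodic $L^{2}$ fields on $\Omega$. Since $0\le\Gamma\le(C^{0})^{-1}$, this operator is definite, with the sign of $C^{1}-C^{0}$. The effective tensor $C^{*}$ is defined by requiring that $(C^{*}-C^{0})\bar e$ be the mean of $\tau$ over a cell. Splitting the fields on $\Omega$ into constants and fields of mean zero, we find
\[
f(C^{*}-C^{0})^{-1}=\A_{11}-\A_{12}\A_{22}^{-1}\A_{21}.
\]
Let $\tr_{s}$ denote the trace over the five-dimensional space of traceless symmetric matrices. As $\tr_{s}\Gamma(\xi)$ does not depend on $\xi\neq0$, Parseval's identity gives
\begin{equation}\label{hs}
f\,\tr_{s}(C^{*}-C^{0})^{-1}\le\frac{5}{2(\mu_{1}-\mu_{0})}+(1-f)\frac{3(k_{0}+2\mu_{0})}{\mu_{0}(3k_{0}+4\mu_{0})}
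\end{equation}
if $C^{1}>C^{0}$, and the opposite inequality if $C^{1}<C^{0}$. A second bound follows by exchanging the roles of the two materials. We call these two inequalities the \emph{shear bounds}. For isotropic $C^{*}$ they are the bounds of Hashin and Shtrikman \cite{hs} on the effective shear modulus, and the trace form is that of Milton and Kohn \cite{mk}.

Equality holds in \eqref{hs} if and only if $\A_{21}\eta=0$ for every constant traceless $\eta$, that is, if and only if $\Gamma(\chi\eta)$ is constant in $\Omega$ for these $\eta$. If $H$ is a periodic solution of $\Delta^{2}H=\chi-f$, then
\begin{equation}\label{gamma}
\Gamma(\chi\eta)=\frac{\sym(\eta D^{2}\Delta H)}{\mu_{0}}-\frac{(\lambda_{0}+\mu_{0})D^{2}(\eta:D^{2}H)}{\mu_{0}(\lambda_{0}+2\mu_{0})},\qquad
\tr\Gamma(\chi\eta)=\frac{\eta:D^{2}\Delta H}{\lambda_{0}+2\mu_{0}}.
\end{equation}
In the case of equality, the second formula and $\Delta^{2}H=1-f$ show that $D^{2}\Delta H$ is constant in $\Omega$. Since $\lambda_{0}+\mu_{0}>0$, the first one then shows that $D^{4}H$ is constant in $\Omega$. So, if each $\Omega_{\alpha}$ is connected, an optimal composite gives a solution of
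\[
(P)\left\{\begin{array}{l}
\Delta^{2}H=\chi-f\quad\text{in }\R^{3},\\
H\text{ is a polynomial of degree at most $4$ in each }\Omega_{\alpha},\\
\abs{H(x)}\le C(1+\abs{x})^{4}.
\end{array}\right.
\]
In $(P)$ the polynomial may change with $\alpha$, and periodicity is no longer required.

The companion bounds on the bulk modulus are attained by simple periodic arrays of inclusions. These were found in the plane by Vigdergauz \cite{vig} (see also Grabovsky and Kohn \cite{gk}), and in space by Liu, James and Leo \cite{ljl}. The shear bounds are also optimal, but the constructions of Norris \cite{nor}, Milton \cite{mil86} and Francfort and Murat \cite{fm} use a hierarchy of infinitely separated length scales. Whether a composite with a single length scale can attain them is an open question. It was raised anew by the plate structures of Berger, Wadley and McMeeking \cite{bwm}, which approach the bounds at low density; see Milton \cite{mil18}. In the plane, and for the different problem of a single load, Allaire and Aubry \cite{aa} proved that no periodic structure is optimal when the principal stresses have opposite signs.

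For one bounded inclusion, uniformity of the strain under all loads characterizes ellipsoids. This is the weak form of a conjecture of Eshelby \cite{esh}, proved by Kang and Milton \cite{km} and by Liu \cite{liu}; for results with fewer loads see \cite{amm,mor}. For several inclusions, uniformity under special loads does occur, as Liu \cite{liu} and Kang, Kim and Milton \cite{kkm} showed. We know of no earlier result in three dimensions that excludes uniformity under all shear loads for several inclusions of unspecified shape.

Even for distant inclusions there are two difficulties. Each inclusion can change its shape to compensate the field of the others, and this is why the bulk bounds are attained. Moreover, the multipole terms which one inclusion receives from the others can cancel, possibly between many different scales. We will find a sign condition which no change of shape can alter, and an inclusion at which cancellation is impossible.

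It remains to fix how we measure shape and separation. A finite or countable family of open sets $\Omega_{\alpha}\subset\overline{B}(x_{\alpha},d_{\alpha})$, with $0<\inf d_{\alpha}\le\sup d_{\alpha}<\infty$, is called \emph{$\Lambda$-separated} if
\[
\abs{x_{\alpha}-x_{\beta}}\ge\Lambda(d_{\alpha}+d_{\beta})\qquad\text{for }\alpha\neq\beta,
\]
and \emph{$\kappa$-thick} if
\[
\abs{\Omega_{\alpha}}\ge d_{\alpha}^{3}/\kappa\qquad\text{for all }\alpha.
\]
Nothing is assumed about the boundaries. Our result reads as follows.

\begin{thm}\label{main}
For every $\kappa\ge1$ there is $\Lambda(\kappa)\ge2$ such that $(P)$ has no solution, for any constant $f$, when $\{\Omega_{\alpha}\}$ is a $\kappa$-thick and $\Lambda(\kappa)$-separated family with at least two members.
\end{thm}

\begin{cor}\label{periodic}
Consider an $\Lat$-periodic composite with finitely many disjoint, bounded and connected inclusions per cell.
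\begin{itemize}
\item[(a)] If the inclusions are $\kappa$-thick and $\Lambda(\kappa)$-separated, both shear bounds are strict.
\item[(b)] There is $C_{\Lat}$ with the following property. Suppose that $C^{*}$ is isotropic, that there are at most $J$ inclusions per cell, of any shape, and that they are $C_{\Lat}J^{1/3}$-separated with $x_{\alpha}\in\Omega_{\alpha}$ and $d_{\alpha}=\operatorname{diam}\Omega_{\alpha}$. Then both shear bounds are strict.
\item[(c)] There is $f_{\Lat}>0$ such that equality fails in \eqref{hs} whenever $C^{*}$ is isotropic, there is one inclusion per cell, of any shape, and $f<f_{\Lat}$.
\end{itemize}
\end{cor}

\begin{cor}\label{finite}
Let a finite, $\kappa$-thick and $\Lambda(\kappa)$-separated family of connected inclusions lie in an infinite homogeneous isotropic solid. If every uniform traceless transformation strain of $\Omega$ produces a uniform strain in each inclusion, then there is only one inclusion.
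\end{cor}

These results answer the question of attainability for separated inclusions, uniformly in their number and sizes. They do not answer it for closely packed ones, and the constant $\Lambda(\kappa)$, which comes from a compactness argument, is not explicit.

The proof is arranged in the following way. Section \ref{secform} expresses the Taylor coefficients of $H$ through measures on the sphere and introduces a quadratic form $\B$ on these measures. In Section \ref{secinter} we select an inclusion whose surroundings produce an almost atomic measure, on which $\B$ is positive. Sections \ref{secell} and \ref{secapriori} show that an inclusion can only compensate measures on which $\B$ is nonpositive. Section \ref{secconcl} puts the two facts together and derives the corollaries.

\section{The quadratic form}\label{secform}

\subsection{The basic measures}
Let $G(x)=-\abs{x}/8\pi$ and $\Phi=\Delta G=-1/(4\pi\abs{x})$. For a bounded measurable set $A$ we write
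\[
H[A]=G*\chi_{A},\qquad N[A]=\Phi*\chi_{A}=\Delta H[A].
\]
We denote by $P_{l}$ the Legendre polynomials and by $\Pi_{l}$ the projection onto the spherical harmonics of degree $l$. For a measure $\nu$ on $\Sp$,
\[
\Pi_{l}\nu(\omega)=\frac{2l+1}{4\pi}\int P_{l}(\omega\cdot\omega')\,d\nu(\omega').
\]
Suppose that, up to a null set, a ball $B_{r}=B(0,r)$ is contained in $A$ or is disjoint from $A$. For $j\ge3$ we define the measure $\nu_{j}[A]$ on $\Sp$ by
\[
\int\varphi\,d\nu_{j}[A]=\int_{A\setminus B_{r}}\varphi\Big(\frac{y}{\abs{y}}\Big)\frac{dy}{\abs{y}^{j+1}}.
\]
It is finite even when $A$ is unbounded, and $\Pi_{l}\nu_{j}[A]$ is independent of $r$ for $l\ge1$. Let $c$ be the cosine of the angle between $x$ and $y$. The term of degree $j$ in $x$ of $\abs{x-y}^{-1}$ and the term of degree $j+2$ of $\abs{x-y}$ are
\[
\frac{\abs{x}^{j}}{\abs{y}^{j+1}}P_{j}(c)\qquad\text{and}\qquad\frac{\abs{x}^{j+2}}{\abs{y}^{j+1}}\,\frac{P_{j}(c)-P_{j+2}(c)}{2j+3}.
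\]
Therefore the corresponding homogeneous parts of the Taylor series at $0$, restricted to $\Sp$, are
\begin{equation}\label{taylor}
N[A]_{j}=-\frac{\Pi_{j}\nu_{j}[A]}{2j+1},\qquad
H[A]_{j+2}=-\frac{1}{2(2j+3)}\Big(\frac{\Pi_{j}\nu_{j}[A]}{2j+1}-\frac{\Pi_{j+2}\nu_{j}[A]}{2j+5}\Big).
\end{equation}

\subsection{Estimates on the quadratic form}
Let $Q$ be a positive definite quadratic form, written $Q(x)=\sum q_{i}x_{i}^{2}$ in suitable orthonormal coordinates, and let $Q(x,y)$ be its bilinear form. For a fixed integer $n\ge3$ we put
\[
\B(\nu)=\sum_{i=1}^{3}q_{i}\,\big\langle\Pi_{n+1}(\omega_{i}\nu),\ \omega_{i}\Pi_{n+2}\nu\big\rangle_{L^{2}(\Sp)}.
\]
Multiplication by $\omega_{i}$ sends harmonics of degree $l$ to harmonics of degrees $l\pm1$. Hence $\B(\nu)$ depends only on $\Pi_{n}\nu$ and $\Pi_{n+2}\nu$.

\begin{lem}\label{negative}
If $p$ is a homogeneous polynomial of degree $n$, then $\B(p/Q)\le0$.
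\end{lem}
\begin{proof}
Let $g=p/Q$ on $\Sp$. It has the parity of $n$, so $g=g_{-}+g_{+}$, where $g_{-}$ contains the degrees at most $n$ and $g_{+}$ the degrees at least $n+2$. We have
\[
0=\langle p,g_{+}\rangle=\sum_{i}q_{i}\langle\omega_{i}g,\omega_{i}g_{+}\rangle.
\]
The function $\omega_{i}g_{+}$ has no components of degree less than $n+1$, and its component of degree $n+1$ is that of $\omega_{i}\Pi_{n+2}g$. In higher degrees it agrees with $\omega_{i}g$. Thus
\[
0=\B(g)+\sum_{i}q_{i}\sum_{l>n+1}\norm{\Pi_{l}(\omega_{i}g)}_{L^{2}}^{2}.\qedhere
\]
\end{proof}

For the opposite sign we use $\abs{P_{l}}\le1$ and the classical relations \cite[Chapters VII and VIII]{sze}
\begin{equation}\label{legendre}
\abs{P_{l}(\cos\vartheta)}\le\frac{C}{\sqrt{l\sin\vartheta}},\qquad(1-c^{2})\abs{P_{l}'(c)}\le C\sqrt{l},\qquad P_{l}\Big(\cos\frac{z}{l}\Big)\to J_{0}(z).
\end{equation}
The last convergence, as $l\to\infty$, is locally uniform in $z$.

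\begin{lem}\label{positive}
Let $M$, $K$ and $C_{0}$ be given. For every sufficiently large even $n$ the following holds. If $1\le Q\le M$ on $\Sp$, and $\nu$ is a probability measure which gives mass at least $1-C_{0}2^{-n}$ to a set of at most $K$ points, then $\B(\nu)>0$.
\end{lem}
\begin{proof}
If $Y$ is a homogeneous harmonic polynomial of degree $l$, then $\Pi_{l-1}(\omega_{i}Y)=\partial_{i}Y/(2l+1)$. With $c=\omega\cdot\omega'$, the gradient of $\abs{x}^{l}P_{l}(x\cdot\omega'/\abs{x})$ at $x=\omega$ is $\omega'P_{l}'(c)-\omega P_{l-1}'(c)$. Taking $l=n+2$ and symmetrizing, we get
\[
4\pi\B(\nu)=\iint\big(Q(\omega,\omega')P_{n+2}'(c)-\overline{Q}\,P_{n+1}'(c)\big)\,d\nu\,d\nu,\qquad\overline{Q}=\frac{Q(\omega)+Q(\omega')}{2}.
\]
Since $cP_{l}'-P_{l-1}'=lP_{l}$, the integrand equals
\[
(n+2)\,\overline{Q}\,P_{n+2}(c)+\big(Q(\omega,\omega')-c\,\overline{Q}\big)P_{n+2}'(c).
\]
Moreover
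\[
\abs{Q(\omega,\omega')-c\,\overline{Q}}=\tfrac14\big|(1-c)Q(\omega+\omega')-(1+c)Q(\omega-\omega')\big|\le\tfrac{M}{2}(1-c^{2}).
\]
Let $\omega^{1},\dots,\omega^{K}$ be the given points and $c_{1},\dots,c_{K}\ge0$ their masses, with zero masses added if necessary. Let $\vartheta_{ij}\in[0,\frac{\pi}{2}]$ be the angle between the lines $\R\omega^{i}$ and $\R\omega^{j}$. As $P_{n+2}$ is even, \eqref{legendre} gives
\begin{equation}\label{atoms}
\frac{4\pi}{n+2}\B(\nu)=\sum_{i,j}c_{i}c_{j}\frac{Q(\omega^{i})+Q(\omega^{j})}{2}P_{n+2}(\cos\vartheta_{ij})+O(n^{-1/2}).
\end{equation}

Assume that the lemma fails along a sequence of even $n\to\infty$. Passing to a subsequence, the numbers $c_{i}$ and $Q(\omega^{i})$ converge, and each $n\vartheta_{ij}$ converges in $[0,\infty]$. We still call $c_{i}$ the limit masses, whose sum is $1$. Finiteness of $\lim n\vartheta_{ij}$ is an equivalence relation. By \eqref{legendre}, the terms of \eqref{atoms} with inequivalent indices tend to zero.

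Fix a class and an index $i_{0}$ in it. After changes of sign, a rotation, and passage to a further subsequence, $n(\omega^{i}-\omega^{i_{0}})\to z_{i}\in\R^{2}$ for all $i$ in the class. The contribution of the class to \eqref{atoms} tends to $\lim Q(\omega^{i_{0}})\ge1$ times
\[
\sum_{i,j}c_{i}c_{j}J_{0}(\abs{z_{i}-z_{j}})=\frac{1}{2\pi}\int_{0}^{2\pi}\Big|\sum_{j}c_{j}e^{\mathrm{i}z_{j}\cdot(\cos\phi,\sin\phi)}\Big|^{2}d\phi\ge0.
\]
This is positive if the class has positive mass. Otherwise the inner sum would vanish for all complex $\phi$. Group the equal $z_{j}$, discard the zero masses, and take $\phi=\phi_{0}+\mathrm{i}s$, with $\phi_{0}$ such that the numbers $z_{j}\cdot(-\sin\phi_{0},\cos\phi_{0})$ are distinct. As $s\to\infty$ one exponential dominates the others, so the sum cannot vanish.

Some class has positive mass, and so \eqref{atoms} has a positive limit. This contradicts our assumption.
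\end{proof}

\section{Estimates on the interaction between the inclusions}\label{secinter}

This section concerns only the positions $x_{\alpha}$ and the volumes $m_{\alpha}$ of the inclusions. We write $r_{\alpha\beta}=\abs{x_{\alpha}-x_{\beta}}$.

\begin{lem}\label{selection}
There are absolute constants $K$ and $C_{0}$ with the following property. Let $L\ge8$, and consider at least two points $x_{\alpha}\in\R^{3}$ with $\inf_{\alpha\ne\beta}r_{\alpha\beta}>0$, carrying bounded weights $m_{\alpha}>0$. Put
\[
S_{\alpha}=\sum_{\beta\neq\alpha}\frac{m_{\beta}}{r_{\alpha\beta}^{L}}.
\]
Then there is an index $\alpha$ such that, after at most $K$ terms are removed from the sum $S_{\alpha}$, the remaining ones add up to at most $C_{0}2^{-L}S_{\alpha}$.
\end{lem}
\begin{proof}
The numbers $m_{\gamma}^{1/2}S_{\gamma}$ are positive and bounded. Choose $\alpha$ such that $m_{\alpha}^{1/2}S_{\alpha}$ is at least half of their supremum. Rescaling the weights and the lengths independently, we may assume $m_{\alpha}=S_{\alpha}=1$. With $u_{\gamma}=m_{\gamma}^{1/L}$ we then have $S_{\gamma}\le2u_{\gamma}^{-L/2}$ for all $\gamma$. Keeping only one term of $S_{\gamma}$,
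\begin{equation}\label{apart}
r_{\beta\gamma}\ge\tfrac12u_{\beta}u_{\gamma}^{1/2}\quad(\beta\neq\gamma),\qquad\text{and in particular}\qquad r_{\alpha\gamma}\ge\tfrac12u_{\gamma}^{1/2}.
\end{equation}
The terms of $S_{\alpha}$ are $(u_{\beta}/r_{\alpha\beta})^{L}$. We separate them into three groups.

\emph{Terms with $u_{\beta}\ge16$.} If there are any, let $\gamma$ be one of these indices for which $r_{\alpha\gamma}$ is least, and remove its term. The others satisfy $r_{\beta\gamma}\le2r_{\alpha\beta}$, so they add up to at most $2^{L}S_{\gamma}\le2^{1-L}$.

\emph{Terms with $u_{\beta}<16$ and $r_{\alpha\beta}\le2u_{\beta}$.} By \eqref{apart} they have $u_{\beta}\ge\frac{1}{16}$. The corresponding points lie in $B(x_{\alpha},32)$, and by \eqref{apart} their mutual distances are at least $\frac{1}{128}$. Their number is bounded by an absolute constant, and we remove them.

\emph{Terms with $u_{\beta}<16$ and $r_{\alpha\beta}>2u_{\beta}$.} Each is at most $2^{8-L}(u_{\beta}/r_{\alpha\beta})^{8}$. For $k\ge-3$, consider those with $2^{-k}\le u_{\beta}<2^{1-k}$. By \eqref{apart} their mutual distances are at least $2^{-1-3k/2}$, and $r_{\alpha\beta}\ge2^{-1-k/2}$. For $i\ge0$, at most $C2^{3i+3k}$ of them have $2^{i-1-k/2}\le r_{\alpha\beta}<2^{i-k/2}$. Hence the whole group adds up to at most
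\[
C2^{-L}\sum_{k\ge-3}\ \sum_{i\ge0}2^{3i+3k}\,2^{-8i-4k}\le C2^{-L}.\qedhere
\]
\end{proof}

\section{Estimates on perturbed ellipsoids}\label{secell}

Here we construct a set which compensates a small polynomial field with high accuracy. We fix $n\ge3$ and an ellipsoid $E=\{Q<1\}$ with $Q\ge1$ on $\Sp$. The constants in this section depend on $Q$ and $n$.

Let $\Har$ be the space of real harmonic polynomials of degree at most $n$, with a fixed norm $\abs{\cdot}$. We write $p_{j}$ for the homogeneous parts of $p\in\Har$, and
\[
p^{\sharp}=\sum_{j=3}^{n}p_{j},\qquad D_{t}p=p_{0}+p_{1}+p_{2}+\sum_{j=3}^{n}t^{j-2}p_{j}.
\]
We give the coordinates of $p_{j}$ the \emph{weight} $\max(j-2,0)$. The weight of a monomial in these coordinates is the sum of the weights of its factors. For small $p$ the set
\[
E_{p}=\{x\in B_{2}:Q(x)+p(x)<1\}
\]
is a small perturbation of $E$, of the form $\{s\omega:0\le s<\varrho(\omega)\}$. The next lemma is a nonlinear version of the classical fact that polynomial densities on an ellipsoid have polynomial interior potentials \cite{fer}.

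\begin{lem}\label{weights}
Let $j\ge3$ and $l\in\{j,j+2\}$. Then $\Pi_{l}\nu_{j}[E_{p}]$ is analytic in $p$ near $0$, and its power series contains only monomials of weight at least $j-2$. For $j\le n$, its linear terms of weight exactly $j-2$ add up to $-\frac12\Pi_{l}(p_{j}/Q)$.
\end{lem}
\begin{proof}
Let $m=j-2$. The density of $\nu_{j}[E_{p}]$ is a constant minus $\varrho^{-m}/m$. For $\omega\in\Sp$ and small $p$, the polynomial $F(s)=s^{2}Q(\omega)-1+p(s\omega)$ has exactly two zeros in the complex disc $\abs{s}\le2$, by Rouch\'e's theorem. They are $s_{+}=\varrho(\omega)$ and $s_{-}=-\varrho(-\omega)$. Since $l$ and $m$ have the same parity,
\[
\Pi_{l}\nu_{j}[E_{p}]=-\frac{1}{2m}\Pi_{l}\big(s_{+}^{-m}+s_{-}^{-m}\big).
\]
By the residue theorem,
\[
s_{+}^{-m}+s_{-}^{-m}=\frac{1}{2\pi\mathrm{i}}\oint_{\abs{s}=2}s^{-m}\frac{F'(s)}{F(s)}\,ds-\operatorname*{Res}_{s=0}s^{-m}\frac{F'(s)}{F(s)}.
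\]
The residue at $0$ is a polynomial in $\omega$ of degree $m<l$, so $\Pi_{l}$ annihilates it. In the integral we factor $s^{2}Q-1$ out of $F$. This factor contributes nothing, as one sees by letting the radius tend to infinity. An integration by parts gives
\[
\Pi_{l}\nu_{j}[E_{p}]=-\frac12\,\Pi_{l}\bigg[\frac{1}{2\pi\mathrm{i}}\oint_{\abs{s}=2}\log\Big(1+\frac{p(s\omega)}{s^{2}Q(\omega)-1}\Big)\frac{ds}{s^{m+1}}\bigg].
\]
Expand the logarithm. The product $p_{i_{1}}(\omega)\cdots p_{i_{r}}(\omega)$ appears multiplied by a constant times $s^{i_{1}+\dots+i_{r}}(s^{2}Q-1)^{-r}$. Letting the radius tend to infinity again, we see that it contributes only if $\sum_{k}(i_{k}-2)\ge m$. Its weight is then at least $m$. For $r=1$ and $i_{1}=j$ the bracket equals $p_{j}/Q$.
\end{proof}

Next we continue the interior potential of $E_{p}$ across the boundary. We denote by $T_{n}$ the Taylor polynomial of degree $n$ at the origin.

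\begin{lem}\label{continuation}
There are $\delta>0$ and, for small $p$, functions $V_{p}$ on $U=\{Q<1+\delta\}$ such that $\Delta V_{p}=1$ and
\[
V_{p}=N[E_{p}]\ \text{ in }E_{p},\qquad V_{p}\ge N[E_{p}]\ \text{ in }U.
\]
The map $p\mapsto V_{p}\in\mathcal{C}^{1}(\overline{U})$ is analytic. In its power series, the coefficient of a monomial of weight $k$ is a polynomial of degree at most $k+2$.
\end{lem}
\begin{proof}
Let $W_{p}$ solve $\Delta W_{p}=1$ with $W_{p}=\abs{\nabla W_{p}}=0$ on $\partial E_{p}$. We apply the Cauchy--Kovalevskaya theorem with the coordinates of $p$ as additional variables. It shows that $W_{p}(x)$ is jointly analytic in a neighbourhood of $\partial E\times\{0\}$. There $W_{p}=(Q+p-1)^{2}Z$, where $Z$ is analytic and equals $1/(2\abs{\nabla Q}^{2})$ on $\partial E\times\{0\}$. So $W_{p}$ is defined and nonnegative in $\{\abs{Q-1}\le2\delta\}$ for small $\delta$ and $p$.

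Take a cutoff $0\le\zeta\in\mathcal{C}_{c}^{\infty}(\{Q<1+2\delta\})$ which equals $1$ near $\overline{U}$. The function $\zeta W_{p}$, replaced by zero in $E_{p}$, is $\mathcal{C}^{1}$ and compactly supported. Its Laplacian is $\zeta-\chi_{E_{p}}+g_{p}$, where $g_{p}=2\nabla\zeta\cdot\nabla W_{p}+W_{p}\Delta\zeta$. Hence
\[
V_{p}:=\Phi*(\zeta+g_{p})=N[E_{p}]+\zeta W_{p}\,\chi_{\R^{3}\setminus E_{p}}.
\]
This gives all the assertions but the last one. The coefficient of a monomial of weight $k$ has constant Laplacian, so it is analytic in $U$. By \eqref{taylor} and Lemma \ref{weights}, its Taylor series at $0$ has no terms of degree greater than $k+2$.
\end{proof}

\begin{prop}\label{approx}
There are $\varepsilon,C>0$ such that, for $0<t<\varepsilon$ and $b\in\Har$ with $\abs{b}<\varepsilon$, one can find $p\in\Har$ with $\abs{p}\le C\abs{b}$ and
\begin{align}
\norm{V_{p}-V_{0}-D_{t}b}_{\mathcal{C}^{1}(\overline{U})}&\le Ct^{n-1}\abs{b^{\sharp}},\label{approx1}\\
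\norm{\Pi_{l}\nu_{n}[E_{p}]+\tfrac12\Pi_{l}(p_{n}/Q)}_{L^{2}}&\le Ct^{n-2}\abs{b}\,\abs{b^{\sharp}},\qquad l=n,\ n+2.\label{approx2}
\end{align}
\end{prop}
\begin{proof}
Consider the map
\[
\Psi(t,v)=D_{t}^{-1}T_{n}(V_{D_{t}v}-V_{0})\in\Har,\qquad v\in\Har.
\]
By Lemma \ref{continuation} no negative powers of $t$ occur, so $\Psi$ is analytic near $(0,0)$. Also $\Psi(t,0)=0$. The derivative $\partial_{v}\Psi(0,0)$ is block diagonal, with one block for the degrees at most $2$ and one for each degree $3\le j\le n$.

The first block sends $v$ to the derivative of $N[E_{sv}]$ at $s=0$ in $E$. This is the single layer potential of the density $-v/\abs{\nabla Q}$ on $\partial E$. If it vanishes in $E$ it vanishes everywhere; then $v=0$ on $\partial E$, and $v=0$ because $v$ is harmonic. By \eqref{taylor} and Lemma \ref{weights}, the block of degree $j$ is
\[
v_{j}\mapsto\frac{\Pi_{j}(v_{j}/Q)}{2(2j+1)},
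\]
which is positive definite in $L^{2}(\Sp)$. Thus $\partial_{v}\Psi(0,0)$ is invertible.

The implicit function theorem gives $v$ with $\Psi(t,v)=b$ and $\abs{v}\le C\abs{b}$. Every monomial of $\Psi^{\sharp}$ has positive weight, and so contains a coordinate of $v^{\sharp}$. Therefore
\[
b^{\sharp}=\partial_{v}\Psi(0,0)v^{\sharp}+O\big((t+\abs{v})\abs{v^{\sharp}}\big),
\]
which yields $\abs{v^{\sharp}}\le C\abs{b^{\sharp}}$.

We take $p=D_{t}v$. Then $V_{p}-V_{0}-D_{t}b=V_{p}-T_{n}V_{p}$, and this contains only monomials of weight at least $n-1$. Each of them carries the factor $t^{n-1}$ and a coordinate of $v^{\sharp}$, which proves \eqref{approx1}. By Lemma \ref{weights}, the function in \eqref{approx2} contains only monomials of weight at least $n-2$. None of them is linear, since no coordinate has weight greater than $n-2$. This proves \eqref{approx2}.
\end{proof}

\section{A priori estimates on $\Omega_{\alpha}$}\label{secapriori}

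We fix $\kappa$ and $n\ge3$, and we consider a sequence of solutions of $(P)$ for $\kappa$-thick, $\Lambda$-separated families with at least two members, where $\Lambda\to\infty$. In each family an inclusion $\Omega_{\alpha}$ is marked, and we put $\Omega^{e}=\Omega\setminus\Omega_{\alpha}$. The index of the sequence is omitted, and we pass to subsequences freely. The aim of the section is the following statement.

\begin{prop}\label{local}
One can place the origin in $\overline{B}(x_{\alpha},d_{\alpha})$ in such a way that the measures $\nu_{n}[\Omega^{e}]$, normalized to have mass one, converge weakly to a measure $\nu$ with
\[
\Pi_{l}\nu=\Pi_{l}(p/Q),\qquad l=n,\ n+2.
\]
Here $p$ is a homogeneous polynomial of degree $n$, and $Q$ is a quadratic form with $1\le Q\le(4\pi\kappa/3)^{2}$ on $\Sp$.
\end{prop}

The proof occupies the next three subsections. Adding $f\abs{x}^{4}/120$ to $H$ and rescaling, we assume that $f=0$ and $d_{\alpha}=1$.

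\subsection{Estimates on the exterior field}
Let the origin be any point of $\overline{B}(x_{\alpha},1)$, and let $\theta=\Lambda^{-3}$. If $\Omega_{\beta}$, $\beta\ne\alpha$, meets $B_{R}$, then $R\ge(\Lambda-1)(1+d_{\beta})$, and so $B(x_{\beta},\Lambda d_{\beta})\subset B_{4R}$. These balls are disjoint. Hence
\[
\abs{\Omega^{e}\cap B_{R}}\le C\theta R^{3}\quad\text{for all }R,\qquad\Omega^{e}\cap B_{\Lambda-1}=\emptyset.
\]
For $j\ge3$ let $a_{j}=\int_{\Omega^{e}}\abs{y}^{-j-1}dy$, the mass of $\nu_{j}[\Omega^{e}]$. Then $0<a_{j}\le C\theta\Lambda^{2-j}$. We define $t>0$ by $a_{n}=\theta t^{n-2}$. Splitting the integral $a_{j}$ at $\abs{y}=1/t$, we get $a_{j}\le t^{j-n}a_{n}+C\theta t^{j-2}$ for $j\le n$. In summary,
\begin{equation}\label{sizes}
t\to0,\qquad a_{j}\le C\theta t^{j-2}\quad(3\le j\le n),\qquad a_{n+1}=o(a_{n}).
\end{equation}

Let
\[
h(x)=\int_{\Omega^{e}}\big(G(x-y)-T_{4}[G(\cdot-y)](x)\big)\,dy.
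\]
For $\abs{y}\ge2\abs{x}$ the integrand is $O(\abs{x}^{5}\abs{y}^{-4})$. It follows that $\Delta^{2}h=\chi_{\Omega^{e}}$ and that $h=O(\abs{x}^{4}\log\abs{x})$ at infinity. By Liouville's theorem, the biharmonic function $H-H[\Omega_{\alpha}]-h$ is a polynomial of degree at most $4$. Thus $(P)$ gives
\begin{equation}\label{inside}
H[\Omega_{\alpha}]+h=P\quad\text{in }\Omega_{\alpha},\qquad\deg P\le4,\qquad\Delta^{2}P=1.
\end{equation}
On every fixed ball, $h$ and its derivatives are $O(a_{3})$ and tend to zero. The Taylor coefficients of $h$ and of $\psi=\Delta h$ are given by \eqref{taylor} with $A=\Omega^{e}$. In particular $\psi=\sum_{j\ge3}\psi_{j}$, where $\psi_{j}$ is harmonic and homogeneous of degree $j$, and for each fixed $R$
\begin{equation}\label{tail}
\abs{\psi_{j}}\le Ca_{j}\quad(3\le j\le n),\qquad\Big\|\psi-\sum_{j=3}^{n}\psi_{j}\Big\|_{\mathcal{C}^{1}(B_{R})}\le C_{R}\,a_{n+1}.
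\end{equation}

\subsection{The limit shape}
We need the converse of Newton's theorem on ellipsoids, which goes back to Dive \cite{dive} and Nikliborc \cite{nik}, without any regularity of the set. The following form is enough; it is the case $c=1$ of \cite[Theorem 2.2(a)]{mor}, where the statement for domains is credited to Song. \emph{Let $A\subset\R^{3}$ be bounded and measurable, with $\abs{A}>0$. If $\partial_{3}N[A]$ agrees almost everywhere on $A$ with an affine function, and $2\partial_{3}^{2}H[A]-N[A]$ with a polynomial of degree at most two, then $A$ is an ellipsoid up to a null set.}

\begin{lem}\label{limit}
The functions $\chi_{\Omega_{\alpha}-x_{\alpha}}$ converge weakly-$*$ to $\chi_{E}$, where $E\subset\overline{B}_{1}$ is an ellipsoid with $\abs{E}\ge1/\kappa$.
\end{lem}
\begin{proof}
Take the origin at $x_{\alpha}$. Let $\rho$ be a weak-$*$ limit of $\chi_{\Omega_{\alpha}}$ and let $A\subset\overline{B}_{1}$ be its support, so that $\abs{A}\ge\int\rho\ge1/\kappa$. Every point of $A$ is a limit of points of the sets $\Omega_{\alpha}$, and $H[\Omega_{\alpha}]\to G*\rho$ in $\mathcal{C}^{3}_{loc}$.

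The polynomials $P$ in \eqref{inside} are bounded. Otherwise, after normalization, they would converge to a nonzero polynomial vanishing on $A$. So $P\to P_{\infty}$, and $G*\rho-P_{\infty}$ vanishes on $A$ together with its derivatives up to order three. This function belongs to $W^{4,2}_{loc}$, so its fourth derivatives vanish almost everywhere on $A$. Hence $\rho=\Delta^{2}P_{\infty}=1$ almost everywhere on $A$. Thus $\rho=\chi_{A}$, and the result just quoted applies.
\end{proof}

From now on the origin is the centre of $E$, so that $E=\{Q<1\}$. The semiaxes lie in $[3/(4\pi\kappa),1]$, which gives the bounds on $Q$ in Proposition \ref{local}. We take $h$, $\psi$, $P$, $a_{j}$ and $t$ relative to this origin. As in the proof above, $P$ converges to the polynomial which equals $H[E]$ in $E$. In the notation of Section \ref{secell}, this gives $\Delta P\to V_{0}$. Put
\[
w=\Delta P-\psi-N[\Omega_{\alpha}].
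\]
Then $w=0$ in $\Omega_{\alpha}$, and $\Delta w=1-\chi_{\Omega_{\alpha}}$ in $B_{\Lambda-1}$. Moreover $w\to w_{E}=V_{0}-N[E]$ in $\mathcal{C}^{1}_{loc}$, where the quadratic polynomial $V_{0}$ is regarded as a function on $\R^{3}$. By the classical formula for the potential of an ellipsoid \cite{kel}, $w_{E}>0$ outside $\overline{E}$. Hence, for large $\Lambda$,
\begin{equation}\label{contained}
\Omega_{\alpha}\subset\{Q<1+\delta/2\}.
\end{equation}

The proofs of the next lemma and of \eqref{energy} below use standard devices from the obstacle problem; see \cite{psu}.

\begin{lem}\label{sign}
There is $r>0$ such that, for large $\Lambda$, we have $w\ge0$ in $U$ and $\abs{B_{r}\setminus\Omega_{\alpha}}=0$.
\end{lem}
\begin{proof}
The function $x\cdot\nabla w_{E}-2w_{E}$ tends to $-2N[E](0)>0$ at infinity. So we can fix $R$ and $r$, with $U\subset B_{R}$ and $B_{2r}\subset E$, such that
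\[
u_{y}(x)=(x-y)\cdot\nabla w(x)-2w(x)
\]
is positive on $\partial B_{R}$ for all $y\in B_{r}$ and all large $\Lambda$. The open subset of $B_{R}$ where $(w,\nabla w)\neq0$ does not meet $\Omega_{\alpha}$. There $\Delta w=1$, so $u_{y}$ is harmonic. In the rest of $B_{R}$ we have $u_{y}=0$. The maximum principle gives $u_{y}\ge0$ in $B_{R}$.

Taking $x=y$ we obtain $w\le0$ in $B_{r}$. The function $w$ is subharmonic, and it vanishes somewhere in $B_{r}$, because $\Omega_{\alpha}$ meets $B_{r}$ by Lemma \ref{limit}. Hence $w=0$ in $B_{r}$, and so $\chi_{\Omega_{\alpha}}=1$ almost everywhere there. Finally, $u_{0}\ge0$ says that $w(x)/\abs{x}^{2}$ is nondecreasing along rays. Thus $w\ge0$ in $B_{R}$.
\end{proof}

By continuity, \eqref{inside} holds in all of $B_{r}$. Its left side therefore has no Taylor terms of degree $n+2$, and \eqref{taylor} gives
\begin{equation}\label{balance}
\Pi_{l}\nu_{n}[\Omega^{e}]=-\Pi_{l}\nu_{n}[\Omega_{\alpha}],\qquad l=n,\ n+2.
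\end{equation}

\subsection{Comparison with a perturbed ellipsoid}
We apply Proposition \ref{approx} with the number $t$ of \eqref{sizes} and with
\[
b=\Delta P-V_{0}-\sum_{j=3}^{n}t^{2-j}\psi_{j}\in\Har.
\]
By \eqref{sizes} and \eqref{tail}, $\abs{b^{\sharp}}\le C\theta$ and $\abs{b}\to0$. We obtain polynomials $p\to0$. Since $\theta t^{n-1}=ta_{n}$, the estimates \eqref{approx1}, \eqref{sizes} and \eqref{tail} show that the function $\mathcal{E}=\Delta P-\psi-V_{p}$ satisfies
\[
\norm{\mathcal{E}}_{\mathcal{C}^{1}(\overline{U})}=o(a_{n}).
\]

Let $\sigma=\chi_{\Omega_{\alpha}}-\chi_{E_{p}}$ and $z=\Phi*\sigma$. By \eqref{contained} and Lemma \ref{sign}, $\sigma$ is supported in $\{Q\le1+\delta/2\}\setminus B_{r}$. In $U$ we have
\[
z=\mathcal{E}-w+(V_{p}-N[E_{p}]).
\]
The function $w$ is nonnegative and vanishes in $\Omega_{\alpha}$, while $V_{p}-N[E_{p}]$ is nonnegative and vanishes in $E_{p}$. Therefore
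\begin{equation}\label{energy}
\int_{\R^{3}}\abs{\nabla z}^{2}=-\int\sigma z=-\int\sigma\mathcal{E}-\int_{E_{p}}w-\int_{\Omega_{\alpha}}(V_{p}-N[E_{p}])\le-\int\sigma\mathcal{E}.
\end{equation}
Every $\varphi\in\mathcal{C}^{1}_{c}(\R^{3})$ satisfies $\abs{\int\sigma\varphi}\le\norm{\nabla z}_{L^{2}}\norm{\nabla\varphi}_{L^{2}}$. Fix a cutoff, supported in $U\setminus\{0\}$, which equals $1$ on $\{Q\le1+\delta/2\}\setminus B_{r}$. Taking for $\varphi$ its product with $\mathcal{E}$, we get $\norm{\nabla z}_{L^{2}}=o(a_{n})$ from \eqref{energy}. Taking next its product with $Y(y/\abs{y})\abs{y}^{-n-1}$, where $Y$ is a spherical harmonic, we get
\[
\Pi_{l}\nu_{n}[\Omega_{\alpha}]=\Pi_{l}\nu_{n}[E_{p}]+o(a_{n}),\qquad l=n,\ n+2.
\]
The right side of \eqref{approx2} is $o(a_{n})$ as well. With \eqref{balance} we conclude that
\[
\Pi_{l}\frac{\nu_{n}[\Omega^{e}]}{a_{n}}=\Pi_{l}\frac{p_{n}}{2a_{n}Q}+o(1),\qquad l=n,\ n+2.
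\]
The pairs $(\Pi_{n}(g/Q),\Pi_{n+2}(g/Q))$, with $g$ a homogeneous polynomial of degree $n$, form a finite-dimensional space, which is closed. Passing to the limit, we obtain Proposition \ref{local}.\qed

\section{Conclusion of the non-attainability}\label{secconcl}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ and $C_{0}$ be the constants of Lemma \ref{selection}, and let $M=(4\pi\kappa/3)^{2}$. Fix an even $n\ge8$ for which Lemma \ref{positive} holds. This number depends only on $\kappa$.

If the theorem were false, there would be a sequence of solutions as in Section \ref{secapriori}. In each of them we mark the inclusion given by Lemma \ref{selection} with $m_{\beta}=\abs{\Omega_{\beta}}$ and $L=n+1$. Proposition \ref{local} provides $\nu$, $p$ and $Q$, and by Lemma \ref{negative}
\[
\B(\nu)=\B(p/Q)\le0.
\]
On the other hand, for $\beta\neq\alpha$ the measure $\nu_{n}[\Omega_{\beta}]$ is carried by a cap of radius $O(1/\Lambda)$, and its mass is $(1+O(1/\Lambda))\,m_{\beta}r_{\alpha\beta}^{-L}$, uniformly in $\beta$. By the choice of $\alpha$, the limit $\nu$ gives mass at least $1-C_{0}2^{-n}$ to a set of at most $K$ points. Lemma \ref{positive} gives $\B(\nu)>0$, which is a contradiction.
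\end{proof}

\begin{proof}[Proof of Corollary \ref{periodic}]
We begin with the bound in which the materials are exchanged, in the cases (a) and (b). Equality would make $D^{4}H$ constant almost everywhere in the matrix. The matrix contains the complement of the disjoint closed balls $\overline{B}(x_{\alpha},d_{\alpha})$, which is open and connected, and $H$ would agree there with a polynomial. This complement meets each of its translates by $\Lat$, so the polynomial would be periodic and hence constant. That contradicts $\Delta^{2}H=-f$.

It remains to exclude equality in \eqref{hs}. Equality gives a solution of $(P)$, so (a) follows from Theorem \ref{main}.

Assume now equality with $C^{*}$ isotropic, and let $N=\Delta H$. For traceless $\eta$, the constant $\bar e=\A\eta$ satisfies $(C^{*}-C^{0})\bar e=f\eta$, and so it is traceless. Then $\tr\Gamma(\chi\eta)=0$ in $\Omega$, and \eqref{gamma} gives
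\begin{equation}\label{hessian}
D^{2}N=\frac{1-f}{3}I\qquad\text{in }\Omega.
\end{equation}
The function $N$ is the convolution of $\chi$ with the Green function $\Phi_{\Lat}$ of the Laplacian on $\R^{3}/\Lat$. We have $\abs{D^{i}\Phi_{\Lat}(x)}\le C\operatorname{dist}(x,\Lat)^{-1-i}$ for $i=1,2$, and $\Phi_{\Lat}-\Phi$ is smooth near $0$. Here and below $C$ depends only on $\Lat$.

In case (b), put $\Lambda=C_{\Lat}J^{1/3}$. Then $f\le\Lambda^{-3}$, and $d_{\alpha}\le C/\Lambda$ because each inclusion is separated from its translates. The remaining inclusions $\Omega_{\beta}$ lie at distance at least $(\Lambda-1)d_{\beta}$ from $\overline{B}(x_{\alpha},d_{\alpha})$. So in this ball
\[
\abs{D^{2}(N-N[\Omega_{\alpha}])}\le CJ\Lambda^{-3}.
\]
If $C_{\Lat}$ is large, \eqref{hessian} and the connectedness of $\Omega_{\alpha}$ give
\[
\tfrac14\abs{x-y}\le\abs{\nabla N[\Omega_{\alpha}](x)-\nabla N[\Omega_{\alpha}](y)}\le2\Big(\frac{3\abs{\Omega_{\alpha}}}{4\pi}\Big)^{1/3},\qquad x,y\in\Omega_{\alpha}.
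\]
The last inequality follows by comparing $\int_{\Omega_{\alpha}}\abs{\nabla\Phi(x-y)}\,dy$ with the integral over the ball of the same volume centred at $x$. Thus the inclusions are $\kappa_{0}$-thick for an absolute constant $\kappa_{0}$. Taking $C_{\Lat}\ge\Lambda(\kappa_{0})$, we contradict (a).

In case (c), the same comparison gives $\abs{\nabla N}\le Cf^{1/3}$. By \eqref{hessian}, the inclusion has diameter at most $Cf^{1/3}$ when $f\le\frac12$. For small $f$ its translates are therefore $C_{\Lat}$-separated, and (b) applies with $J=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $C^{0}$ be the tensor of the solid. A traceless transformation strain $e^{*}$ produces the strain $\Gamma(\chi\eta)$ with $\eta=2\mu_{0}e^{*}$, where $\Gamma$ now acts on $L^{2}(\R^{3})$. The formulas \eqref{gamma} hold with $H=H[\Omega]$, and they show that $D^{4}H$ is constant in each inclusion. Hence $H$ solves $(P)$ with $f=0$. By Theorem \ref{main}, the family has a single member.
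\end{proof}

\end{document}
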